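# A short proof of Li's theorems on matrix Dirichlet processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Li constructed two families of polynomial diffusions on the simplex of Hermitian matrices and realized the second one through independent Wishart processes. We give a short proof of these theorems. The carré du champ of the second model is a matrix variance plus a rotation term. The identity "second moment = variance + squared mean" gives its ellipticity and also splits the Wishart generator. We correct the choice of eigenvector phases in the original statement.

## 1. Known results and what is new

The main results of Li [7] are two polynomial models (Theorems 4.1 and 4.10) and the Wishart realization of the second (Theorem 4.13). Numbering and comments refer to the arXiv version of December 2016.

These results use the framework of Bakry, Orevkov and Zani [1] and extend Doumerc's matrix Jacobi processes [5]. The Wishart theorem is a dynamic form of a factorization of Olkin and Rubin [8], and a matrix form of the skew product of Warren and Yor [9]. Kuijper [6] has recently studied the first model, with constant weights, on partial flag manifolds.

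The only proof of the Wishart theorem that I know is Li's. With $S=\sum W_p$, it computes successively the action of the generator on $S^{1/2}$, on $S^{-1/2}$, on $S^{-1/2}W_pS^{-1/2}$, and on the conjugates of these last matrices by the eigenvectors of $S$. This takes six lemmas and an appendix.

The contributions of this note are as follows.

* **A factorization of the Wishart generator (Lemma 2).** We write $W_p=gZ_pg^*$ with $g$ an arbitrary invertible matrix, and then write $g=UDV$. Both maps are polynomial, and each needs to be checked only on linear functions. No derivative of a matrix square root, inverse or eigenvector is computed.
* **Shorter proofs for the models.** The variance identity replaces Li's block-matrix and Sylvester-determinant argument. Rotation fields handle all terms containing $B$. For the first model we keep Li's positivity argument, written without indices. A cutoff replaces the appeal to the criterion of [1].
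* **A correction.** Li normalizes the eigenvector matrix to have real diagonal. With that convention, the stated generator is wrong on some phase-dependent test functions (Section 5). We prove Li's formula for all test functions when the phases are parallel-transported. For every other convention, we prove it on phase-independent test functions.

Lemma 3, the Laplacian in singular value coordinates, is classical in substance, and we prove it in full. See [2, 3] for the related eigenvector dynamics.

## 2. Statement

### Notation

Put $m=n+1$. Let $\mathbb A$ be the affine space of $m$-tuples of Hermitian $d\times d$ matrices $Z_p=(Z^p_{ij})$ with $\sum_pZ_p=I$. The open matrix simplex $\Omega\subset\mathbb A$ is defined by $Z_p>0$ for all $p$. For $a_1,\dots,a_m>0$, the Dirichlet law $\mu_a$ is the probability measure on $\Omega$ with density proportional to $\rho=\prod_p(\det Z_p)^{a_p-1}$. Throughout,

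$$r_p=a_p+d-1,\qquad N=\sum_p r_p,\qquad \|M\|^2=\operatorname{tr}MM^*,$$

and $E_{ij}$ are the matrix units.

A diffusion operator $L$ has carré du champ $\Gamma(f,\varphi)=\frac12(L(f\varphi)-fL\varphi-\varphi Lf)$. We write $\Gamma(f)=\Gamma(f,f)$. Conversely, $\Gamma$ determines vector fields $T_f=\Gamma(f,\cdot)$ and the $\mu_a$-symmetric operator

$$Lf=\operatorname{div}T_f+T_f\log\rho .$$

The triple $(\Omega,\Gamma,\mu_a)$ is a *polynomial model* if $\Gamma$ is elliptic on $\Omega$ and, for every $k$, the polynomials of degree at most $k$ have an $L^2(\mu_a)$-orthonormal basis of eigenfunctions of $L$.

### The two models

**Theorem A.** *Let $A$ be a real symmetric $m\times m$ matrix, and set*

$$\Gamma(Z^p_{ij},Z^q_{kl})=\delta_{pq}\sum_sA_{sp}\big(Z^s_{il}Z^p_{kj}+Z^s_{kj}Z^p_{il}\big)-A_{pq}\big(Z^q_{il}Z^p_{kj}+Z^p_{il}Z^q_{kj}\big).\tag{1}$$

*The diagonal of $A$ cancels, so take it to be zero. Then $\Gamma$ is elliptic on $\Omega$ if and only if $A$ has nonnegative entries and is irreducible. In that case $(\Omega,\Gamma,\mu_a)$ is a polynomial model, and its operator satisfies*

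$$L_{A,a}Z_p=2\sum_qA_{pq}(r_pZ_q-r_qZ_p).\tag{2}$$

**Theorem B.** *Let $A$ be a positive definite Hermitian $d\times d$ matrix and $B$ a positive semidefinite Hermitian $d^2\times d^2$ matrix. Consider the carré du champ*

$$\begin{aligned}\Gamma(Z^p_{ij},Z^q_{kl})={}&\delta_{pq}\big(A_{il}Z^p_{kj}+A_{kj}Z^p_{il}\big)-A_{kj}(Z_pZ_q)_{il}-A_{il}(Z_qZ_p)_{kj}\\&+\sum_{s,t}\big(B_{is,lt}Z^p_{sj}Z^q_{kt}+B_{sj,tk}Z^p_{is}Z^q_{tl}-B_{sj,lt}Z^p_{is}Z^q_{kt}-B_{is,tk}Z^p_{sj}Z^q_{tl}\big).\end{aligned}\tag{3}$$

*Then $(\Omega,\Gamma,\mu_a)$ is a polynomial model, and its operator satisfies*

$$\begin{aligned}L_{A,B,a}Z^p_{ij}={}&\big(2r_pA-(N-d)(AZ_p+Z_pA)-2A\operatorname{tr}Z_p\big)_{ij}\\&+\sum_{s,t}\big(B_{is,jt}Z^p_{st}+B_{tj,si}Z^p_{st}-B_{is,ts}Z^p_{tj}-B_{tj,ts}Z^p_{is}\big).\end{aligned}\tag{4}$$

As in [7, §4.1], a carré du champ is required to be symmetric in its two arguments. This loses nothing. By (10) below, symmetrizing (3) replaces $B_{ij,kl}$ by $\frac12(B_{ij,kl}+B_{lk,ji})$, which is again Hermitian and positive semidefinite.

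Formulas (1)–(4) are polynomial, so they define operators on all of $\mathbb A$ for all real $a_p$.

### The Wishart realization

Let $W_1,\dots,W_m$ be independent complex Wishart processes with parameters $r_1,\dots,r_m$. In Li's normalization, their joint generator $\mathcal W$ is given by

$$\mathcal WW_p=4r_pI-2W_p,\qquad \Gamma_{\mathcal W}\Big(\sum_p\operatorname{tr}H_pW_p\Big)=4\sum_p\operatorname{tr}(H_pW_pH_p)\tag{5}$$

for Hermitian $H_p$. Write

$$S=\sum_pW_p=UD^2U^*,\qquad D=\operatorname{diag}(\lambda_1,\dots,\lambda_d),\qquad Z_p=D^{-1}U^*W_pUD^{-1},$$

with $U$ unitary. Assume that $\lambda$ starts in the chamber $C=\{0<\lambda_1<\dots<\lambda_d\}$, and consider the processes up to the exit time from $C$.

If $N\ge d$, as in Li's setting, this time is almost surely infinite. Indeed, a complex Wishart process $\widehat S$ with parameter $N\ge d$ and no linear drift keeps positive, distinct eigenvalues [4, §§3–4], and $S$ has the law of $(e^{-2t}\widehat S_{e^{2t}-1})_{t\ge0}$. We use this fact for nothing else.

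The columns of $U$ are defined only up to phases. Call a continuous semimartingale choice of $U$ *parallel* if the Stratonovich differentials $(U^*\circ dU)_{jj}$ vanish. Such a choice exists and is unique given $U_0$. To obtain it, patch together locally smooth eigenframes into a continuous frame $U'$, and multiply its $j$th column by $\exp(-\int_0^t(U'^*\circ dU')_{jj})$.

Define

$$\mathcal R=\sum_i\Big[\partial_{\lambda_i}^2+\Big(\frac1{\lambda_i}+\sum_{j\ne i}\frac{4\lambda_i}{\lambda_i^2-\lambda_j^2}\Big)\partial_{\lambda_i}\Big],\qquad \mathcal D=\sum_i\Big(\frac{2(N-d)}{\lambda_i}-\lambda_i\Big)\partial_{\lambda_i},$$

$$b_{ii}=\frac1{\lambda_i^2},\qquad b_{ij}=\frac1{(\lambda_i+\lambda_j)^2}+\frac1{(\lambda_i-\lambda_j)^2}=\frac{2(\lambda_i^2+\lambda_j^2)}{(\lambda_i^2-\lambda_j^2)^2}\quad(i\neq j).$$

**Theorem C.** *If $U$ is parallel, then $(\lambda,Z)$ is a Markov diffusion in $C\times\overline\Omega$ with generator*

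$$\mathcal R+\mathcal D+L_{A,B,a},\qquad A=2D^{-2},\quad B_{ij,kl}=b_{ij}\delta_{ik}\delta_{jl},\quad a_p=r_p-d+1.\tag{6}$$

*For any other choice of phases, the same holds modulo simultaneous conjugation of the $Z_p$ by diagonal unitary matrices.*

## 3. Proofs of Theorems A and B

The hypothesis of the following lemma is the boundary equation of [1].

**Lemma 1.** *Let $\Gamma$ be elliptic on $\Omega$, with polynomial coefficients of degree at most $2$. If $T_f\log\det Z_p$ is affine for every linear $f$ and every $p$, then $(\Omega,\Gamma,\mu_a)$ is a polynomial model.*

*Proof.* The drift of $L$ is affine, so $L$ does not raise degrees. The function $h=-\sum_p\log\det Z_p$ has compact sublevel sets in $\Omega$. Take $\chi\in C_c^\infty(\mathbb R)$ with $\chi(0)=1$. For polynomials $f,\varphi$, integration by parts gives

$$\int\chi(\varepsilon h)\big(\varphi Lf+\Gamma(f,\varphi)\big)\,d\mu_a=-\varepsilon\int\chi'(\varepsilon h)\,\varphi\,\Gamma(f,h)\,d\mu_a .$$

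By hypothesis $\Gamma(f,h)$ is a polynomial, so it is bounded on $\Omega$. Letting $\varepsilon\downarrow0$ shows that $L$ is symmetric on polynomials. Now apply the finite-dimensional spectral theorem. ∎

In both proofs below we take $f=\sum_p\operatorname{tr}F_pZ_p$, with $F_p$ Hermitian and $F_m=0$. To compute divergences we use one fact: on Hermitian matrices,

$$M\mapsto PMQ+Q^*MP^*\quad\text{has trace}\quad2\operatorname{Re}(\operatorname{tr}P\operatorname{tr}Q).\tag{7}$$

To see this, complexify and use the basis $E_{ij}$.

### Proof of Theorem A

Formula (1) says that $T_f=\sum_{p<q}A_{pq}T^{pq}$, where $T^{pq}$ moves only $Z_p$ and $Z_q$:

$$T^{pq}Z_p=-T^{pq}Z_q=Z_pHZ_q+Z_qHZ_p,\qquad H=F_p-F_q.$$

Hence

$$\Gamma(f)=2\sum_{p<q}A_{pq}\big\|Z_p^{1/2}(F_p-F_q)Z_q^{1/2}\big\|^2.\tag{8}$$

If some $A_{pq}<0$, then $\Gamma(\operatorname{tr}Z_p)<0$ near the point of $\overline\Omega$ where $Z_p=Z_q=I/2$. If all entries are nonnegative, (8) vanishes at a point of $\Omega$ exactly when $F$ is constant on each component of the graph $\{A_{pq}>0\}$. Since $F_m=0$, this forces $F=0$ exactly when the graph is connected. This proves the ellipticity criterion.

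Next,

$$T^{pq}\log\det Z_p=2\operatorname{tr}HZ_q,\qquad T^{pq}\log\det Z_q=-2\operatorname{tr}HZ_p,$$

so Lemma 1 applies. Using the matrices other than $Z_q$ as coordinates, (7) gives $\operatorname{div}T^{pq}=2d\operatorname{tr}H(Z_q-Z_p)$. Thus

$$\operatorname{div}T^{pq}+T^{pq}\log\rho=2\operatorname{tr}H(r_pZ_q-r_qZ_p),$$

which gives (2). ∎

### Proof of Theorem B

Write $\Gamma=\Gamma_A+\Gamma_B$ for the two lines of (3).

*The part containing $A$.* Introduce the "mean" $K=\sum_pF_pZ_p$. The first line of (3) says

$$T_fZ_p=A(F_p-K)Z_p+Z_p(F_p-K)^*A .$$

These expressions sum to zero, so the formula is valid for $p=m$ too. Since $\sum Z_p=I$, we obtain the **variance identity**

$$\Gamma_A(f)=2\operatorname{tr}A\Big(\sum_pF_pZ_pF_p-KK^*\Big)=2\sum_p\operatorname{tr}\big(A(F_p-K)Z_p(F_p-K)^*\big).\tag{9}$$

On $\Omega$ this is positive unless all $F_p$ equal $K$, that is, unless $F=0$. So $\Gamma_A$ is elliptic. The right side is unchanged when a common matrix is added to all $F_p$, so (9) also holds without the normalization $F_m=0$.

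The functions $c_p=T_f\log\det Z_p=2\operatorname{Re}\operatorname{tr}A(F_p-K)$ are affine. In the coordinates $Z_1,\dots,Z_n$, (7) gives

$$\operatorname{div}T_f=\sum_{p\le n}\big(d\,c_p-2\operatorname{tr}(AF_p)\operatorname{tr}Z_p\big).$$

Adding $T_f\log\rho=\sum_{p\le m}(a_p-1)c_p$, we get

$$2\sum_p(r_p-\operatorname{tr}Z_p)\operatorname{tr}(AF_p)-2(N-d)\operatorname{Re}\operatorname{tr}AK.$$

This is the first line of (4) for $p\le n$. That line sums to zero over $p\le m$, so it also holds for $p=m$.

*The part containing $B$.* For a matrix $M$, define a complex vector field by $X_MZ_p=[M,Z_p]$, and put $X_{ij}=X_{E_{ij}}$. When $M$ is anti-Hermitian, $X_M$ generates unitary conjugations. It is then divergence-free and annihilates each $\det Z_p$. By linearity the same is true for every $M$.

Since $X_{st}Z^p_{ij}=\delta_{is}Z^p_{tj}-Z^p_{is}\delta_{tj}$, the second line of (3) reads

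$$\Gamma_B(f,\varphi)=-\sum B_{ij,kl}\,(X_{ij}f)(X_{lk}\varphi).\tag{10}$$

As $-X_{lk}=\overline{X_{kl}}$, this form is nonnegative. It vanishes for $\varphi=\log\det Z_p$, and its operator is

$$L_B=-\sum B_{ij,kl}X_{lk}X_{ij}.\tag{11}$$

Thus $L_BZ_p=-\sum B_{ij,kl}[E_{ij},[E_{lk},Z_p]]$, which is the second line of (4). Lemma 1 now applies to $\Gamma_A+\Gamma_B$. ∎

## 4. Proof of Theorem C

Say that a map $\pi$ *sends* $\widetilde L$ to $L$ if $\widetilde L(\Phi\circ\pi)=(L\Phi)\circ\pi$ for all smooth $\Phi$. By the chain rule, it suffices to check this identity and $\widetilde\Gamma(\Phi\circ\pi)=\Gamma(\Phi)\circ\pi$ for real linear $\Phi$.

Let $\Delta_g$ and $\nabla_g$ be the Laplacian and gradient on complex $d\times d$ matrices, viewed as a real Euclidean space with norm $\|\cdot\|$.

### Step 1. Factorizing the Wishart generator

**Lemma 2.** *On $GL_d(\mathbb C)\times\mathbb A$ put $A=2(g^*g)^{-1}$. The map $W_p=gZ_pg^*$ sends*

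$$\Delta_g+\big((N-d)gA-g\big)\cdot\nabla_g+L_{A,0,a}$$

*to $\mathcal W$.*

*Proof.* Note that $gAg^*=2I$. Let $\Phi=\sum\operatorname{tr}H_pW_p$. Then $\Phi=\sum\operatorname{tr}F_pZ_p$ with $F_p=g^*H_pg$, and

$$\nabla_g\Phi=2\sum_pH_pgZ_p=2(g^*)^{-1}K,\qquad\|\nabla_g\Phi\|^2=2\operatorname{tr}AKK^*.$$

This is exactly the term subtracted in the variance (9). Therefore

$$\|\nabla_g\Phi\|^2+\Gamma_A(\Phi)=2\sum_p\operatorname{tr}(AF_pZ_pF_p)=4\sum_p\operatorname{tr}(H_pW_pH_p).$$

For the drift, note that $\Delta_g(gZ_pg^*)=4(\operatorname{tr}Z_p)I$. So the three terms of the operator, applied to $gZ_pg^*$, give $gMg^*$ with $M$ equal respectively to

$$2A\operatorname{tr}Z_p,\qquad(N-d)(AZ_p+Z_pA)-2Z_p,\qquad L_{A,0,a}Z_p.$$

By (4), the total is $g(2r_pA-2Z_p)g^*=4r_pI-2W_p$. Both results agree with (5). ∎

### Step 2. Singular value coordinates

For $i\ne j$ let

$$\mathcal B_{ij}=\Big\{\tfrac1{\sqrt2}(E_{ij}-E_{ji}),\ \tfrac{\mathrm i}{\sqrt2}(E_{ij}+E_{ji})\Big\}.$$

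For $\xi\in\mathcal B_{ij}$ put $\xi'=[\xi,E_{ii}]$. The two matrices $\xi$ form an orthonormal basis of the anti-Hermitian matrices supported on the entries $(i,j),(j,i)$. The two matrices $\xi'$ do the same for the Hermitian ones. Also,

$$\xi^2=-\tfrac12(E_{ii}+E_{jj}),\qquad\xi E_{ii}\xi=-\tfrac12E_{jj},\qquad \xi E_{jj}\xi=-\tfrac12E_{ii}.\tag{12}$$

For anti-Hermitian $\xi$, let $R_\xi$ and $Y_\xi$ generate the flows $U\mapsto Ue^{t\xi}$ and $V\mapsto e^{t\xi}V$ on two copies of $U(d)$.

**Lemma 3.** *The map $g=UDV$, defined on $U(d)\times C\times U(d)$, sends*

$$\mathcal R+\sum_i\frac{Y_{\mathrm iE_{ii}}^2}{\lambda_i^2}+\sum_{i<j}\sum_{\xi\in\mathcal B_{ij}}\sum_\pm\frac{(R_\xi\pm Y_\xi)^2}{(\lambda_i\pm\lambda_j)^2}$$

*to $\Delta_g$.*

*Proof.* The fields being squared are

$$\partial_{\lambda_i},\qquad\frac{Y_{\mathrm iE_{ii}}}{\lambda_i},\qquad\frac{R_\xi+Y_\xi}{\lambda_i+\lambda_j},\qquad\frac{R_\xi-Y_\xi}{\lambda_i-\lambda_j}.$$

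Applied to $g$, they give $UMV$ with $M=E_{ii},\ \mathrm iE_{ii},\ \xi,\ \xi'$ respectively. These matrices form a real orthonormal basis, so the carré du champ is the Euclidean one.

It remains to check that the operator annihilates $g$. We have $Y_{\mathrm iE_{ii}}^2g=-\lambda_iUE_{ii}V$, and by (12),

$$(R_\xi\pm Y_\xi)^2g=U(\xi^2D\pm2\xi D\xi+D\xi^2)V=-U\big((\lambda_i\pm\lambda_j)E_{ii}+(\lambda_j\pm\lambda_i)E_{jj}\big)V.$$

The squared fields therefore contribute

$$-\frac1{\lambda_i}-\sum_{j\neq i}\Big(\frac2{\lambda_i+\lambda_j}+\frac2{\lambda_i-\lambda_j}\Big)$$

to the coefficient of $UE_{ii}V$. The first-order part of $\mathcal R$ cancels this. ∎

### Step 3. Combining the lemmas

Let $\pi(U,\lambda,Z)=(UDZ_pDU^*)_p$, and let $f=\Phi\circ\pi$ for a smooth $\Phi$. If $g=UDV$, then

$$\Phi(gZg^*)=f(U,\lambda,VZV^*).$$

Applying $Y_\xi$ to this function amounts to applying $X_\xi$ to $f$. The drift in Lemma 2 is $U\big(2(N-d)D^{-1}-D\big)V=\mathcal Dg$. Evaluate at $V=I$, where $A=2D^{-2}$. Lemmas 2 and 3 then show that $\pi$ sends

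$$\widetilde{\mathcal L}=\mathcal R+\mathcal D+L_{2D^{-2},0,a}+\sum_i\frac{X_{\mathrm iE_{ii}}^2}{\lambda_i^2}+\sum_{i<j}\sum_{\xi\in\mathcal B_{ij}}\sum_\pm\frac{(R_\xi\pm X_\xi)^2}{(\lambda_i\pm\lambda_j)^2}\tag{13}$$

to $\mathcal W$.

On functions of $(\lambda,Z)$ alone, the fields $R_\xi$ vanish. Since

$$X_{\mathrm iE_{ii}}^2=-X_{ii}^2,\qquad\sum_{\xi\in\mathcal B_{ij}}X_\xi^2=-X_{ij}X_{ji}-X_{ji}X_{ij},$$

the last two terms of (13) reduce to $-\sum_{i,j}b_{ij}X_{ji}X_{ij}$. By (11), **$\widetilde{\mathcal L}$ acts on these functions as the operator (6).**

### Step 4. Identifying the process

Let $U_t$ be parallel. By construction, $x_t=(U_t,\lambda_t,Z_t)$ is an Itô process. For almost every $t$, its drift and quadratic covariation define a second-order operator $\mathcal L_t$ at the point $x_t$. We claim that $\mathcal L_t=\widetilde{\mathcal L}$ at that point.

Freeze $t$ and put $\theta_j(U)=\operatorname{Im}(U_t^*U)_{jj}$. Simple eigenvalues and their eigenspaces depend smoothly on $S$, and the $\theta_j$ record the remaining phases. Hence $(W,\theta)$ are local coordinates near $x_t$. By Step 3, the two operators agree on functions of $W$. It therefore suffices to show that both give $\theta_j$ zero drift and $\Gamma(\theta_j,\cdot)=0$ at $x_t$.

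* For $\mathcal L_t$, the Itô correction $\frac12dU^*dU$ is Hermitian. The parallel condition thus gives $\operatorname{Im}(U^*dU)_{jj}=0$ in the Itô sense, which is the required statement.
* For $\widetilde{\mathcal L}$, at $x_t$ we have $R_\xi\theta_j=\operatorname{Im}\xi_{jj}=0$ and $R_\xi^2\theta_j=\operatorname{Im}(\xi^2)_{jj}=0$ for every $R_\xi$ in (13).

So $x_t$ has generator $\widetilde{\mathcal L}$.

The process $x_t$ is Markov, because $W$ is Markov and parallel transport after time $s$ depends only on $U_s$ and $(W_t)_{t\ge s}$. Conjugating all $W_p$ by a constant unitary $u$ preserves the Wishart dynamics, replaces $U$ by $uU$, and leaves $(\lambda,Z)$ unchanged. Hence the law of the future of $(\lambda,Z)$ given $x_s$ does not depend on $U_s$. Thus $(\lambda,Z)$ is Markov, with generator (6).

Finally, changing the phases of $U$ only conjugates the $Z_p$ by a common diagonal unitary matrix. This gives the last assertion of Theorem C. ∎

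## 5. Why the phases matter

Take $d=2$, and let $Z'$ be defined using the eigenvector matrix with positive diagonal, as in [7]. A local branch $\psi$ of $\arg (Z'_1)_{12}$ is a smooth function of $W$, and

$$\psi\circ\pi=\arg(Z_1)_{12}+\arg U_{11}-\arg U_{22}.$$

Fix $\lambda\in C$ and $Z\in\Omega$ with $(Z_1)_{12}\ne0$. Let $U$ be the real rotation through an angle $s\in[0,\pi/2)$, so that $Z'=Z$ for every $s$. For $\xi=\mathrm i(E_{12}+E_{21})/\sqrt2$ we have $R_\xi(\psi\circ\pi)=-\sqrt2\tan s$, whereas $c=X_\xi(\psi\circ\pi)$ does not depend on $s$. By (13),

$$\Gamma_{\mathcal W}(\psi)\ge\frac{(c-\sqrt2\tan s)^2}{(\lambda_1+\lambda_2)^2}\longrightarrow\infty\qquad(s\uparrow\pi/2).$$

So $\Gamma_{\mathcal W}(\psi)$ is not a function of $(\lambda,Z')$, and (6) cannot hold for all test functions under this convention.

Li computes at $U=I$ and extends the result by invariance under $U\mapsto uU$. The parallel convention has this invariance, but the real-diagonal convention does not.

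## 6. The realizations of the first model

The same tools give Li's other two constructions.

**Unitary Brownian motion.** Partition $\{1,\dots,N\}$ into sets $I_p$ of sizes $r_p$, with coordinate projections $P_p$. Let $v$ consist of the first $d$ rows of a matrix in $U(N)$ or $SU(N)$. Then $Z_p=vP_pv^*$ sends

$$\sum_{p<q}A_{pq}\sum_{i\in I_p,\,j\in I_q}\ \sum_{\xi\in\mathcal B_{ij}}R_\xi^2$$

to $L_{A,a}$, with $a_p=r_p-d+1$.

To prove this, fix $p<q$. The corresponding fields move only $Z_p$ and $Z_q$, with $R_\xi Z_p=-R_\xi Z_q=v\xi'v^*$. For $H=F_p-F_q$, Parseval's identity gives

$$\sum(R_\xi f)^2=2\|P_pv^*HvP_q\|^2=2\operatorname{tr}(Z_pHZ_qH),$$

in agreement with (8). By (12), $[\xi,\xi']=E_{jj}-E_{ii}$. Hence $\sum R_\xi^2Z_p=2(r_pZ_q-r_qZ_p)$, in agreement with (2).

The remaining fields in the Casimir operator come from matrices commuting with every $P_p$, so they annihilate $Z$. In Li's normalization, Brownian motion on $SU(N)$ therefore gives $A_{pq}=1/(2N)$.

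**Polar decomposition.** Let $g=UDV$ have generator $\Delta_g$, and let $Z_p=UE_{pp}U^*$ be the spectral projections of $gg^*$. On functions independent of $V$, the operator of Lemma 3 is

$$\mathcal R+\sum_{i<j}b_{ij}\sum_{\xi\in\mathcal B_{ij}}R_\xi^2.$$

Apply the preceding computation with $N=m=d$ and all $r_p=1$. It shows that $(\lambda,Z)$ has generator $\mathcal R+L_{A,a}$, with $A_{pq}=b_{pq}$ and $a_p=2-d$. (The value $-d$ printed in [7, Proposition 4.8] should read $2-d$.)
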